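\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\gm}{\Gamma(E)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Dual complex as a nerve]{A note on the dual complex of a
resolution as the nerve of a cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Construction}
Let $(X,o)$ be an isolated singularity, either of an algebraic variety
over a field $k$ of characteristic $0$ or of a reduced complex
analytic space. By \emph{a log-resolution} $\pi\colon(Y,E)\to(X,o)$ we
mean a proper morphism, with $Y$ smooth, which is an isomorphism over
$X\setminus\{o\}$ and whose reduced fiber
$E=\pi^{-1}(o)=\sum_{i=1}^N E_i$ is a divisor with simple normal
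crossings.

Each intersection of prime components of $E$ is a disjoint union of
smooth irreducible varieties, called \emph{strata}:
$$E_{i_0}\cap\dots\cap E_{i_p}=\bigsqcup_j E^j_{i_0\dots i_p}\,,
\qquad i_0<\dots<i_p\,.$$
\emph{The dual complex} $\gm$ has one $p$-simplex, with vertices
labeled $i_0,\dots,i_p$, for each stratum $E^j_{i_0\dots i_p}$. Its
face opposite to $i_s$ is the simplex of the unique stratum
$E^{j'}_{i_0\dots\widehat{i_s}\dots i_p}$ containing
$E^j_{i_0\dots i_p}$.

Stepanov \cite{Stepanov} deduced from the weak factorization theorem
\cite{AKMW} that the homotopy type of $\gm$ does not depend on $\pi$;
for this method see also \cite{KS}, \cite{Payne}, \cite{ABW}. Danilov
\cite{Danilov} had earlier proved the analogous statement for
boundaries of compactifications by means of Hironaka's theorems.
Thuillier \cite{Thuillier} gave a proof over perfect fields, by
retracting a Berkovich space onto the skeleton of a toroidal
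embedding.

We give a short proof: $\gm$ is the nerve of a cover, with
contractible pieces, of a space that does not depend on $\pi$. The
argument uses neither factorization, nor resolution theorems, nor the
theory of Berkovich spaces. It is closest to Thuillier's, and
Section~\ref{S:remarks} says what is taken from there. The analytic
case is reduced to the same argument in Section~\ref{S:analytic}, by
Artin's algebraization theorems.

\section{The dual complex has the homotopy type of a space of
valuations}\label{S:main}
\begin{theorem}[Stepanov]\label{T:invariant}
For any two log-resolutions $(Y',E')$ and $(Y'',E'')$ of an isolated
singularity $(X,o)$, the complexes $\Gamma(E')$ and $\Gamma(E'')$ are
homotopy equivalent.
\end{theorem}
From topology we need the following standard fact.
\begin{theorem}[Nerve Theorem]\label{T:nerve}
Let $V_1,\dots,V_N$ be an open cover of a topological space $V$ which
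admits a subordinate partition of unity. Suppose that each nonempty
intersection $V_{i_0}\cap\dots\cap V_{i_p}$, $i_0<\dots<i_p$, is a
disjoint union of finitely many contractible open sets
$V^j_{i_0\dots i_p}$. Then $V$ is homotopy equivalent to the complex
with one $p$-simplex for each $V^j_{i_0\dots i_p}$, the faces being
determined by inclusion as above.
\end{theorem}
Disconnected intersections make no difference to the usual proof: $V$
is homotopy equivalent to the homotopy colimit of the diagram of
intersections \cite[Proposition~4.1]{Segal}, and in this diagram each
$V^j_{i_0\dots i_p}$ may be replaced by a point
\cite[Proposition~4G.1]{Hatcher}.

A log-resolution is a disjoint union of log-resolutions of the
irreducible components of $(X,o)$, so we assume that $(X,o)$ is
irreducible. In this section $X$ is algebraic. After shrinking it,
$X=\Spec R$, where $R$ is a domain with fraction field $K$, and $o$
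corresponds to a maximal ideal $\fm$. All our valuations are
real-valued and trivial on $k$, and $v(0)=\infty$. Put
$$V=\{\text{valuations }v\text{ of }K\ :\ v\ge0\text{ on }R,\
v>0\text{ on }\fm\}\,,$$
with the weakest topology in which the functions $v\mapsto v(f)$,
$f\in R\setminus\{0\}$, are continuous. No resolution enters this
definition. It is therefore enough to show that $\gm$ is homotopy
equivalent to $V$ for every log-resolution.

Let $\pi\colon Y\to X$ be any proper birational morphism of
irreducible varieties, and let $\cO_v$ be the valuation ring of
$v\in V$. By the valuative criterion of properness, the generic point
of $Y$ extends uniquely to a morphism $\Spec\cO_v\to Y$. The image
$c(v)\in\pi^{-1}(o)$ of the closed point is \emph{the center} of $v$.
For a nonzero coherent ideal sheaf $I$ on $Y$, let $v(I)$ be the least
value of $v$ on $I\cO_v$.

The function $v\mapsto v(I)$ is continuous. Indeed, cover $Y$ by
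finitely many affine open sets $\Spec A$. The condition
$c(v)\in\Spec A$ means that $v\ge0$ on $A$, so it defines a closed
subset of $V$. On this subset $v(I)$ is the minimum of the values of
$v$ on finitely many generators of $I$.

For a closed set $Z\subset\pi^{-1}(o)$ with ideal sheaf $I_Z$, the set
$$V(Z)=\{v\in V:c(v)\in Z\}=\{v\in V:v(I_Z)>0\}$$
is thus open. If $\pi$ is a log-resolution, the sets $V(E_i)$ cover
$V$, and
$$V(E_{i_0})\cap\dots\cap V(E_{i_p})=
\bigsqcup_j V(E^j_{i_0\dots i_p})\,.$$
The functions $\max\{0,\,2v(I_{E_i})-\max_l v(I_{E_l})\}$, divided by
their sum, form a subordinate partition of unity. So
Theorem~\ref{T:nerve} gives $V\simeq\gm$, and with it
Theorem~\ref{T:invariant}, once we have the following.

\begin{lemma*}
If $Y$ is smooth and $Z\subset\pi^{-1}(o)$ is a smooth irreducible
closed subvariety, then $V(Z)$ is contractible (in particular,
nonempty).
\end{lemma*}
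\begin{proof}
Blowing up $Z$ and replacing it by its preimage does not change
$V(Z)$. So we may assume that $Z$ is a smooth irreducible divisor. We
shall deform $V(Z)$ into the ray
$\mathbb{R}_{>0}\cdot\ord_Z\subset V(Z)$.

For $f\in R\setminus\{0\}$ and $m\ge0$, let $I_m(f)\subset\cO_Y$ be
the ideal sheaf generated by all $\theta_1\cdots\theta_l f$,
$0\le l\le m$, where the $\theta_i$ are local vector fields on $Y$
tangent to $Z$, that is, $\theta_i(I_Z)\subset I_Z$. For $v\in V(Z)$
put $v_\infty=v$ and
\begin{equation}\label{E:global}
v_t(f)=\min_{m\ge0}\bigl(v(I_m(f))+mt\bigr)\,,\qquad 0\le t<\infty\,.
\end{equation}

To compute with this formula, cover $Y$ by affine charts $\Spec A$
with functions $x_1,\dots,x_n\in A$ such that the $dx_i$ form a basis
of the $1$-forms and $x_1$ generates $I_Z$ (so $x_1$ is a unit if the
chart misses $Z$). The commuting derivations
$$\delta_1=x_1\frac{\partial}{\partial x_1}\,,\quad
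\delta_2=\frac{\partial}{\partial x_2}\,,\quad\dots\,,\quad
\delta_n=\frac{\partial}{\partial x_n}$$
form a basis of the vector fields tangent to $Z$. By the Leibniz rule,
$I_m(f)$ is generated on the chart by the functions
$\delta^\alpha f=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}f$ with
$|\alpha|\le m$. There are two things to check.

\smallskip\noindent
1) \emph{For each $f$, the function $(v,t)\mapsto v_t(f)$ is
continuous on $V(Z)\times[0,\infty]$, and $v_0(f)=v(I_Z)\ord_Z f$.}

Let $a=\ord_Z f$. Vector fields tangent to $Z$ preserve $I_Z^a$, so
$I_m(f)\subset I_Z^a$ for all $m$. In a chart around a closed point
$z\in Z$ write $f=x_1^ag$. Since $Z$ is irreducible, the germ of
$g|_Z$ at $z$ is nonzero, and so it has a nonzero Taylor coefficient.
Thus $(\delta^\alpha g)(z)\ne0$ for some $\alpha$ with $\alpha_1=0$,
and $\delta^\alpha f=x_1^a\,\delta^\alpha g$ generates $I_Z^a$ near
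$z$. The ideals $I_m(f)$ increase with $m$ and $Z$ is quasi-compact,
so there is an $M$ such that $I_m(f)=I_Z^a$ in a neighborhood of $Z$
for all $m\ge M$. Hence, for all $v\in V(Z)$ and $t\in[0,\infty]$,
$$v_t(f)=\min\bigl\{v(f),\ v(I_1(f))+t,\ \dots,\
v(I_M(f))+Mt\bigr\}\,.$$
This is continuous in $(v,t)$, and at $t=0$ it equals
$v(I_M(f))=a\,v(I_Z)$.

\smallskip\noindent
2) \emph{Each $v_t$ extends to a valuation of $K$ belonging to
$V(Z)$.}

This is clear for $t=\infty$ and follows from 1) for $t=0$. Let
$0<t<\infty$. Choose a chart containing $c(v)$, so that $v\ge0$ on $A$
and $v(x_1)>0$. For $h\in A$ put
\begin{equation}\label{E:local}
w(h)=\min_\alpha\bigl(v(\delta^\alpha h)+|\alpha|t\bigr)\,.
\end{equation}
Then $w=v_t$ on $R\setminus\{0\}$. If $h\ne0$, then
$0\le w(h)\le v(h)<\infty$, and the minimum is attained at finitely
many $\alpha$. Clearly $w$ is trivial on $k$ and
$w(g+h)\ge\min\{w(g),w(h)\}$. For products of nonzero elements we
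argue as in Gauss's lemma. The formula
$$\delta^\gamma(gh)=\sum_{\alpha+\beta=\gamma}
\frac{\gamma!}{\alpha!\,\beta!}\,\delta^\alpha g\;\delta^\beta h$$
shows that $w(gh)\ge w(g)+w(h)$. Let $\alpha$ and $\beta$ be the
lexicographically first indices at which the minima for $g$ and $h$
are attained, and take $\gamma=\alpha+\beta$. In any other
decomposition $\gamma=\alpha'+\beta'$, either $\alpha'$ precedes
$\alpha$ or $\beta'$ precedes $\beta$. The binomial coefficients lie
in $k^*$, so the term indexed by $(\alpha,\beta)$ has strictly smaller
value under $v$ than all the others. Therefore
$v(\delta^\gamma(gh))+|\gamma|t=w(g)+w(h)$, and $w(gh)=w(g)+w(h)$.

Thus $w$ extends to a valuation of $K$ which is nonnegative on $A$.
Each $\delta^\alpha x_1$ is either $x_1$ or $0$, so $w(x_1)=v(x_1)>0$.
As $R\subset A$ and $\fm\subset x_1A$, we get $w\in V$ and
$c(w)\in Z$.

\smallskip
By 1) and 2), $(v,t)\mapsto v_t$ is a continuous map
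$V(Z)\times[0,\infty]\to V(Z)$. It joins the identity to a map into
the ray $\mathbb{R}_{>0}\cdot\ord_Z$, which is contractible.
\end{proof}

\section{Analytic singularities}\label{S:analytic}
Now let $(X,o)$ be an irreducible complex analytic germ. We use three
classical results.
\begin{itemize}
\item[(a)] An isolated analytic singularity is isomorphic to the germ
of an algebraic variety (\cite[Theorem~3.8]{Artin69}, together with
\cite[Corollary~1.6]{Artin68}).
\item[(b)] Analytification is an equivalence between proper algebraic
spaces over $\mathbb{C}$ and compact Moishezon spaces
\cite[Theorem~7.3]{Artin70}.
\item[(c)] For an integral separated algebraic space $Y$ of finite
type over $\mathbb{C}$ there is a proper birational morphism $W\to Y$
with $W$ an irreducible variety (Chow's lemma,
\cite[IV.3.1]{Knutson}).
\end{itemize}

By (a), fix an irreducible projective variety $\overline X$ with the
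given germ at $o$. Gluing a log-resolution to
$\overline X\setminus\{o\}$ gives a compact complex space
bimeromorphic to $\overline X$, hence Moishezon. By (b), this space
and its map to $\overline X$ are algebraic. Let $X=\Spec R$ be an
affine neighborhood of $o$ in $\overline X$, smooth away from $o$.
Both log-resolutions have now become smooth algebraic spaces, proper
and birational over the same $X$, and their dual complexes have not
changed.

Section~\ref{S:main} applies to such a space $Y$, with charts
understood as \'etale morphisms $\Spec A\to Y$, where $A$ is a domain.
Only two points used that the charts are open subsets.

The first is the existence of centers and the continuity of $v(I)$.
Take $W\to Y$ as in (c). The composite $\Spec\cO_v\to W\to Y$ extends
the generic point, and it is the only extension because $Y$ is
separated. It defines $c(v)$ and $v(I)$, and $v(I)=v(I\cO_W)$ is
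continuous by the case of varieties.

The second is step 2) of the Lemma, where the fraction field $L$ of
$A$ is now a finite extension of $K$. Choose a chart whose image
contains $c(v)$ and write $\Spec A\times_Y\Spec\cO_v=\Spec B$. The
ring $B$ is flat over $\cO_v$, so it embeds in
$B\otimes_{\cO_v}K=L$. It has a prime $\mathfrak p$ over the maximal
ideal of $\cO_v$. A valuation ring of $L$ dominating $B_{\mathfrak p}$
gives an extension $\tilde v$ of $v$, which is real-valued because
$L/K$ is finite. By construction $\tilde v\ge0$ on $A$, and
$\tilde v(IA)=v(I)$ for every $I$. Formula \eqref{E:local}, with
$\tilde v$ in place of $v$, defines as before a valuation $w$ of $L$
which is nonnegative on $A$, positive on $x_1$, and equal to $v_t$ on
$R\setminus\{0\}$. Hence $v_t=w|_K\in V$. The two morphisms
$\Spec\cO_w\to Y$, through $\Spec A$ and through $\Spec\cO_{v_t}$,
agree at the generic point and so coincide. Thus $c(v_t)\in Z$. This
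completes the proof of Theorem~\ref{T:invariant}.

\section{Some remarks}\label{S:remarks}
Comparing $\gm$ with a space of valuations, and deforming a valuation
by Gauss norms of Taylor series as in \eqref{E:local}, are ideas of
Berkovich \cite{Berkovich} and Thuillier \cite{Thuillier}, who express
them through actions of analytic tori. An explicit homotopy of this
kind at a smooth point appears in \cite[\S1]{BFJ}. Ideals of
derivatives are a standard tool in resolution of singularities (see
\cite{Wlodarczyk}).

The simplification comes from applying the Nerve Theorem first.
Thuillier realizes the whole dual complex by monomial valuations,
constructs retractions onto it in toric charts, and proves that they
glue. Here one only has to treat a single smooth divisor, for which
the target is a ray. Formula \eqref{E:global} involves no coordinates,
so nothing has to be glued.

To see the relation with the blowup computation of \cite{Stepanov},
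let $Y$ be a surface with local coordinates $x,y$, and let
$E=Z=\{x=0\}$ near the origin. Blowing up the origin attaches an edge
to the dual graph. Its points correspond to the monomial valuations
with $v(x)=1$ and $v(y)=s$, $0\le s\le1$. Then $v_t$ is the monomial
valuation with $v_t(x)=1$ and $v_t(y)=\min\{s,t\}$, so the homotopy
collapses the new edge.

The proof that $V\simeq\gm$ in Section~\ref{S:main} does not use that
$o$ is a single point, nor that $\pi$ is an isomorphism elsewhere. It
applies to any closed subset $S\subsetneq X$ of an irreducible affine
variety and any proper birational $\pi\colon Y\to X$ with $Y$ smooth
and $E=\pi^{-1}(S)$ a divisor with simple normal crossings. It does
not give the invariance of the \emph{simple} homotopy type, which
Payne \cite{Payne} obtains from weak factorization.

\end{document}
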